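\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{notation}[thm]{Notation}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ddiv}{div}

\title[Logarithmic transformations and hyperk\"ahler manifolds]{Logarithmic transformations and the homotopy type of hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

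\begin{abstract}
Kodaira used logarithmic transformations to produce surfaces with non-trivial canonical bundle that are homotopy equivalent to a K3 surface $S$. We prove that this has no analogue for the Hilbert schemes $S^{[n]}$, $n\ge2$. If a projective manifold is homotopy equivalent to $S^{[n]}$ and has an abelian fibration over $\bP^n$ whose multiple fibres in codimension one are all of type ${}_mI_0$, then it is hyperk\"ahler. This is a partial answer to a question of Oguiso and Peternell. The proof uses collapsing hyperk\"ahler metrics to turn a multiple fibre into a global automorphism.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Homotopy K3 surfaces}

Projective spaces and abelian varieties can be recognised among projective manifolds by their topology, \cite{HK57,Yau77,Cat02}. This fails for K3 surfaces.

\begin{thm}[Homotopy K3 surfaces, \cite{Kod70}]\label{thm:kod}
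There are elliptic surfaces $S'\to\bP^1$ of Kodaira dimension one that are homotopy equivalent to a K3 surface. \qed
\end{thm}

These surfaces come from an elliptic K3 surface by logarithmic transformations along one or two smooth fibres. Each transformation creates a fibre of type ${}_mI_0$, that is, $m$ times a smooth elliptic curve, and the holomorphic $2$-form of $S'$ vanishes there.

\subsection{Higher dimensions}

Throughout, $S^{[n]}$ is the Hilbert scheme of $n\ge2$ points on a K3 surface. Oguiso and Peternell studied the projective structures on $S^{[2]}$.

\begin{thm}[Fourfolds homeomorphic to $S^{[2]}$, {\cite[Thm.~1.10]{OP}}]\label{thm:OP}
Let $X$ be a projective manifold with an orientation-preserving homeomorphism to $S^{[2]}$. Then $h^0(X,K_X)=1$, and $K_X$ is nef of numerical dimension $\nu=0$ or $\nu=2$. If $\nu=0$, then $X$ is hyperk\"ahler. \qed
\end{thm}

\begin{question}[Oguiso--Peternell]\label{q}
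Does the case $\nu=2$ occur?
\end{question}

The natural candidates, in any dimension, are logarithmic transforms of Lagrangian fibrations along hypersurfaces $D$ in the base. For a hyperk\"ahler manifold, such fibrations have no multiple fibres in codimension one, \cite{Kim26,KOS26,KV26}. Those results assume that the $2$-form is non-degenerate, and so do not apply to Question~\ref{q}.

Two difficulties appear that are absent for surfaces. The hypersurface $D$ meets the discriminant, and the fibres over these points can be complicated. Also, the torsion translation that defines the transformation exists only near general points of $D$, and may have monodromy elsewhere. Both happen for the Hilbert schemes of the surfaces in Theorem~\ref{thm:kod}, which have the Betti numbers of $S^{[n]}$.

\subsection{Main results}

We rule out logarithmic transformations along smooth fibres. We make no assumption on the singularities of $D$, on its position relative to the discriminant, or on the fibres in codimension two. The terminology is fixed in Definitions~\ref{def:fib} and \ref{def:mI0}.

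\begin{thm}[Fibrations over $\bP^n$, see Theorem~\ref{thm:main}]\label{thm:A}
Let $X$ be a projective manifold homotopy equivalent to $S^{[n]}$. Assume that there is an abelian fibration $X\to\bP^n$ whose multiple fibres in codimension one are all of type ${}_mI_0$. Then $X$ is hyperk\"ahler.
\end{thm}

The second result allows any base, and other multiple fibres of any type.

\begin{thm}[Arbitrary base, see Theorem~\ref{thm:main}]
Let $X$ be a projective manifold homeomorphic to $S^{[n]}$. Then no abelian fibration of $X$ has a locally irreducible divisor of type ${}_mI_0$.
\end{thm}

Both theorems rest on Theorem~\ref{thm:refl}, which uses only the multiplicative structure of $H^2(X,\bR)$. It says that the local torsion translation extends to an automorphism of $X$. Section~\ref{sec:4} shows by Smith theory that the cohomology of $S^{[n]}$ leaves no room for this automorphism.

We do not answer Question~\ref{q} in full. Corollary~\ref{cor:OP} says what is left: the Iitaka fibration of an example would need a singular base, or a multiple fibre of another type, such as ${}_mI_k$ with $k\ge1$.

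\section{Numerically hyperk\"ahler manifolds}

This section collects consequences of the Fujiki relation. The methods are known. Lemma~\ref{lem:fib} is modelled on Matsushita \cite{Mat99,Mat00}, and Proposition~\ref{prop:decay} adapts estimates of Tosatti \cite{Tos10} and Gross--Tosatti--Zhang \cite{GTZ13}. We write $dd^c=i\partial\bar\partial$.

\begin{defn}[Numerically hyperk\"ahler manifold]
A projective manifold $X$ of dimension $2n\ge4$ is \emph{numerically hyperk\"ahler} if $H^0(X,\Omega^2_X)=\bC\sigma\neq0$ and if there is a non-degenerate quadratic form $q$ on $H^2(X,\bR)$, positive on K\"ahler classes, such that
\[
\int_X\alpha^{2n}=q(\alpha)^n\ \text{ for all }\alpha,\qquad \alpha^{n+1}=0\ \text{ if }q(\alpha)=0.
\]
\end{defn}

\begin{rem}[Polarisation]\label{rem:pol}
The number $\int\alpha_1\cdots\alpha_{2n}$ is a fixed positive multiple of the sum, over all pairings of the indices, of the products $\prod q(\alpha_i,\alpha_j)$. Comparing types, we get $q(\sigma)=0$ and $q(\sigma,H^{1,1})=0$. By the Hodge--Riemann relations, $q(\sigma,\bar\sigma)>0$ and $q$ has exactly one positive direction on $H^{1,1}(X,\bR)$. In particular, $\sigma^n\ne0$, and $\ddiv\sigma^n$ is an effective canonical divisor.
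\end{rem}

\begin{lem}[Restriction to divisors]\label{lem:inj}
If $F$ is a prime divisor in a numerically hyperk\"ahler manifold $X$, then $H^2(X,\bR)\to H^2(F,\bR)$ is injective.
\end{lem}
\begin{proof}
If $\beta|_F=0$, then $\beta\cdot F\cdot\alpha^{2n-2}=0$ for all $\alpha$, so that
\[
q(\alpha)\,q(\beta,F)+(2n-2)\,q(\alpha,\beta)\,q(\alpha,F)=0.
\]
As $q$ has rank at least three, $q(\beta,F)=0$. Since $n\ge2$, this forces $\beta=0$.
\end{proof}

\subsection{Abelian fibrations}

\begin{defn}[Abelian fibration]\label{def:fib}
An \emph{abelian fibration} of a $2n$-dimensional projective manifold is a surjective morphism $f:X\to B$ onto a normal projective variety of dimension $n$, whose general fibre is an abelian variety. Given a prime divisor $D\subset B$, write $f^*D=\sum m_iF_i$ over its generic point. The fibre over $D$ is \emph{multiple} if $\gcd(m_i)>1$.
\end{defn}

Let $H$ denote the pull-back of a hyperplane class of $B$. Then $q(H)=0$, and $q(\alpha,H)>0$ for every K\"ahler class $\alpha$.

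\begin{lem}\label{lem:fib}
Let $f:X\to B$ be an abelian fibration of a numerically hyperk\"ahler manifold.
\begin{enumerate}
\item All fibres have dimension $n$, and $\sigma$ vanishes on the smooth fibres.
\item If $K_X$ is nef, then for every prime divisor $D\subset B$ there is a number $a_D$ such that $\ord_{F_i}\sigma^n=a_D\,m_i$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\alpha$ be a K\"ahler class, and choose $x\in\bR$ with $q(\alpha-xH)=0$. If $V$ is a component of a fibre, then $(\alpha-xH)^{\dim V}\cdot V=\alpha^{\dim V}\cdot V>0$. Hence $\dim V\le n$. By Remark~\ref{rem:pol} we have $\sigma\bar\sigma H^n\alpha^{n-2}=0$, which proves (1).

The canonical class is trivial on the general fibre, so $K_XH^n\alpha^{n-1}=0$ and $q(K_X,H)=0$. If $K_X$ is nef, then $q(K_X)\ge0$, and $K_X$ is numerically proportional to $H$. Now (2) is Zariski's lemma, applied over a general curve in $B$.
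\end{proof}

\subsection{Hyperk\"ahler metrics away from the canonical divisor}

\begin{notation}\label{not}
Let $f:X\to B$ be as in Lemma~\ref{lem:fib}. Let $B^\circ\subset B_{\rm reg}$ be the complement of an ample Cartier divisor, chosen so that $f$ is smooth and $\sigma$ is non-degenerate on $X^\circ:=f^{-1}(B^\circ)$. Fix an ample line bundle $\Theta$ with K\"ahler curvature form $\theta$, and let $\omega_B$ be the pull-back of the Fubini--Study form from $B$.

By Yau's theorem with degenerate right-hand side \cite[Thm.~3]{Yau78}, for every $s\ge2$ there is a positive current
\[
\omega_s=\theta+s\,\omega_B+dd^c\varphi_s,\qquad \sup\varphi_s=0,\qquad \omega_s^{2n}=c_s(\sigma\bar\sigma)^n.
\]
The function $\varphi_s$ is continuous, $\omega_s$ has bounded coefficients, and $\omega_s$ is a Ricci-flat K\"ahler form where $\sigma^n\neq0$. The constant $c_s$ is comparable to $s^n$. In the sequel, $C$ and $c$ denote positive constants that do not depend on $s$.
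\end{notation}

\begin{prop}[The metrics are hyperk\"ahler]\label{prop:HK}
There is a number $\lambda_s>0$, with $\lambda_s^{-2}\le Cs$, such that at every point of $X^\circ$ we have $\sigma=\lambda_s\sum_j dz_{2j-1}\wedge dz_{2j}$ in a suitable $\omega_s$-unitary coframe.
\end{prop}
\begin{proof}
At each point, write $\sigma=\sum\mu_j\,dz_{2j-1}\wedge dz_{2j}$ in a unitary coframe, with $\mu_j>0$. Then
\[
2n(2n-1)\,\sigma\bar\sigma\,\omega_s^{2n-2}=\Big(\sum\mu_j^2\Big)\omega_s^{2n},\qquad
\binom{2n}{n}(\sigma\bar\sigma)^n=\Big(\prod\mu_j^2\Big)\omega_s^{2n}.
\]
In particular, $\prod\mu_j^2$ is constant. Set $a:=q([\omega_s])$ and $r:=2q(\sigma,\bar\sigma)$, and compare coefficients in $\int(\omega_s+x\sigma+y\bar\sigma)^{2n}=(a+rxy)^n$. We find that $\prod\mu_j^2=(r/a)^n$, and that the mean value of $\frac1n\sum\mu_j^2$ is $r/a$. The inequality of arithmetic and geometric means is thus an equality everywhere, and $\mu_j^2=r/a$ for all $j$.
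\end{proof}

\begin{prop}[Fast convergence on smooth fibres]\label{prop:decay}
For $b\in B^\circ$, write $\omega_s|_{X_b}$ as the sum of a flat form and $dd^cg_{s,b}$. Then $\osc g_{s,b}=O(s^{-k})$ for every $k$, locally uniformly in $b$.
\end{prop}
\begin{proof}
The uniform estimate for collapsing K\"ahler classes, \cite{EGZ08,DP10}, allows any bounded density on the right-hand side. It gives $|\varphi_s|\le Cs$. All traces and Laplacians below are taken with respect to $\omega_s$.

Set $\tau:=\tr(s\,\omega_B)$, and let $h\le1$ be the pull-back of the squared norm of a section cutting out $B\setminus B^\circ$. On $X^\circ$, we have
\[
\Delta\log\tau\ge-C\tau/s,\qquad \Delta\log h\ge-C\tau/s,\qquad \Delta\varphi_s\le2n-\tau,
\]
the first being the Chern--Lu inequality. Choose $N$ with $h^{N-1}\le C|\sigma^n|_\theta^2$. Since $\omega_s$ has bounded coefficients, the function $\log\tau+N\log h-A\varphi_s/s$ tends to $-\infty$ at the boundary of $X^\circ$. For a large constant $A$, we get $\tau\le C$ at its maximum. Therefore $\tau\le Ch^{-N}$.

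Now work over a small ball $U\Subset B^\circ$. By \cite[Sect.~3]{GTZ13}, there is a semipositive form $\theta'$ on $f^{-1}(U)$ that is flat on the fibres and differs from $\theta$ by $dd^c$ of a smooth function. For a suitable zero section, its lift to the universal cover $U\times\bC^n$ is homogeneous of degree two under real dilations of the fibre coordinate $w$. In the coordinate $w'=w/\sqrt s$, the metric $s^{-1}(\theta'+s\,\omega_B)$ does not depend on $s$. The curvature of $\theta'+s\,\omega_B$ is hence $O(1/s)$.

Write $\omega_s=\theta'+s\,\omega_B+dd^c\varphi'_s$ with $|\varphi_s'|\le Cs$, and set $\tau':=\tr(\theta'+s\,\omega_B)$. Then $\Delta\log\tau'\ge-C\tau'/s$ and $\Delta\varphi'_s=2n-\tau'$. For a cut-off function $\rho$ on $U$, the bound on $\tau$ gives $|\nabla\rho|^2+|\Delta\rho|\le C/s$. The maximum principle, applied to $\log(\rho^2\tau')-A\varphi'_s/s$, now yields $\rho^2\tau'\le C$. As the volume forms are comparable, so are the metrics $\omega_s$ and $\theta'+s\,\omega_B$, over a smaller ball.

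The Ricci-flat metrics $s^{-1}\omega_s$ are thus uniformly equivalent to the Euclidean metric where $|w'|$ is bounded. By the Evans--Krylov and Schauder estimates, they are bounded there in every $C^k$. In the coordinate $w$, the $k$-th derivatives of the coefficients of $\omega_s|_{X_b}$ are therefore $O(s^{-k/2})$. These coefficients are periodic, so they differ from their mean values by $O(s^{-k/2})$, for every $k$. The claim follows.
\end{proof}

\section{Reflections in multiple fibres}

Near a fibre of type ${}_mI_0$, an elliptic surface has an automorphism of order $m$ that fixes the fibre pointwise. In general it does not extend to the whole surface. We show that the Fujiki relation forces such an extension in higher dimensions.

\begin{defn}[Type ${}_mI_0$]\label{def:mI0}
In the setting of Definition~\ref{def:fib}, the fibre over $D$ is \emph{of type ${}_mI_0$} if $f^*D=mF$ with $F$ prime and $m\ge2$, and if the general fibre of $F\to D$ is an abelian variety. We then call $F$ a \emph{divisor of type ${}_mI_0$}.
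\end{defn}

\begin{thm}[Extension of reflections]\label{thm:refl}
Let $X$ be numerically hyperk\"ahler with $K_X$ nef, let $f:X\to B$ be an abelian fibration, and let $F$ be a divisor of type ${}_mI_0$. Assume one of the following.
\begin{enumerate}
\item[(a)] $B=\bP^n$, and every multiple fibre in codimension one is of type ${}_{m'}I_0$ for some $m'$.
\item[(b)] The divisor $F$ is locally irreducible.
\end{enumerate}
Then $X$ has an automorphism of order $m$ that fixes $F$ pointwise and acts on the smooth fibres by translations.
\end{thm}

We prove this in Sections~\ref{sec:31}--\ref{sec:33}, keeping the assumptions of the theorem and Notation~\ref{not}.

\subsection{Preparation for the proof of Theorem~\ref{thm:refl}}\label{sec:31}

Let $U$ be a small polydisc around a general point of $D=f(F)$, and let $U'\to U$ be the cyclic cover of degree $m$ branched along $D$. The normalisation $X'$ of $X\times_BU'$ is \'etale over $f^{-1}(U)$ and smooth over $U'$. Its fibres over $D$ are connected \'etale covers of abelian varieties, so a generator $g$ of the deck group acts on them as a translation of order $m$.

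A torsion translation of $X'\to U'$ is determined by its effect on one fibre. All torsion translations therefore commute with $g$. In other words, \emph{the monodromy around $D$ acts trivially on torsion points}. Moreover, the torsion translation that agrees with $g$ over $D$ descends to an automorphism $t$ of $f^{-1}(U)$, which has order $m$ and fixes $F$ pointwise. We choose $g$ so that $t$ acts on the normal bundle of $F$ by $e^{2\pi i/m}$. This determines $t$ near every general point of $D$.

The $m$-torsion translations of the fibres form a finite \'etale cover of $B^\circ$. Let $T^\circ$ be the component that contains $t$, and let $T\to B$ be the normalisation of $B$ in $T^\circ$. We also write $t$ for the tautological translation of $X\times_BT^\circ$. The local sections just described single out a prime divisor $D'\subset T$. It maps birationally onto $D$, and $T\to B$ is \'etale at its general point.

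Sending a translation to its graph gives a morphism from $T^\circ$ to the Chow variety of $n$-cycles in $X\times X$. Let $\widehat T\to T$ be the normalisation of the closure of the graph of this morphism, and let $\Gamma_x$ be the cycle attached to $x\in\widehat T$. Let $\widehat D\subset\widehat T$ be the strict transform of $D'$. Since $t$ fixes $F$, continuity shows that
\begin{equation}\label{eq:diag}
\Gamma_x\text{ is supported on the diagonal, for every }x\in\widehat D.
\end{equation}
The following proposition is the core of the paper.

\begin{prop}[Limits of $t$ do not move]\label{prop:key}
No irreducible curve $E_0\subset\widehat T$ that meets $\widehat D$ is contracted to a point of $B$.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:key}}

Assume that $E_0$ is contracted to $b\in B$. We will see that the cycles $\Gamma_x$, $x\in E_0$, preserve $\omega_s|_{X_b}$ up to an error smaller than any power of $s$. We then show that cycles which move cannot do so.

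\subsubsection*{Step 1: Setup}

Choose a smooth projective surface $\Sigma$, a morphism $\Sigma\to\widehat T$ whose image meets $T^\circ$, and a curve $E\subset\Sigma$ that maps onto $E_0$. After a generically finite base change, the generic fibre of $X\times_B\Sigma$ has an origin for which $\Theta$ is symmetric. Let $\pi:Y\to\Sigma$ be a resolution of the main component of $X\times_B\Sigma$, isomorphic to it over $T^\circ$, such that the projection $p_1:Y\to X$ and the map $p_2:=p_1\circ t$ are both morphisms, and such that $\pi^{-1}(E)$ has simple normal crossings. The map $(p_1,p_2)$ sends each fibre of $\pi$ onto the support of the corresponding cycle. Write
\[
\theta_j:=p_j^*\theta,\qquad \omega_{s,j}:=p_j^*\omega_s,\qquad M:=p_2^*\Theta\otimes p_1^*\Theta^{-1}.
\]

By \eqref{eq:diag}, we have $p_1=p_2$ on the fibre over some point $e_0\in E$. The two maps are homotopic near that fibre, so $M$ is numerically trivial on all nearby fibres. Choose a general point of $E$ close to $e_0$, and a small closed bidisc $P=\{|u|,|v|\le1\}$ around it, with $E\cap P=\{u=0\}$. We may assume the following.
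\begin{itemize}
\item The set $P\setminus E$ maps to $T^\circ$, and each punctured disc $\{v=\text{const},\,u\ne0\}$ is immersed in $B^\circ$.
\item Each \emph{slice} $\pi^{-1}\{v=\text{const}\}$ is smooth, and $u$ is a monomial in suitable local coordinates on it, uniformly in $v$.
\end{itemize}
All constants below are uniform in $v$.

By the theorem of the square, $M^{m}$ is trivial on the generic fibre. Over $P$, it is thus given by a divisor supported above $E$. By Zariski's lemma, this divisor is proportional to $\ddiv u$. Some power of $M$ is therefore trivial over $P$, and $\theta_2-\theta_1=dd^c\psi$ for a smooth function $\psi$ on $\pi^{-1}(P)$. The function $\sum_{j=1}^m\psi\circ t^j$ is bounded and pluriharmonic over $P\setminus E$, so it comes from a pluriharmonic function on $P$. Correcting $\psi$, we may assume that it vanishes. The continuous function
\[
\psi_s:=\psi+\varphi_s\circ p_2-\varphi_s\circ p_1
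\]
satisfies $dd^c\psi_s=\omega_{s,2}-\omega_{s,1}$. On a fibre $X_{b'}$ over $P\setminus E$, it equals $g_{s,b'}\circ t-g_{s,b'}$, because both functions have the same $dd^c$ and sum to zero over the orbits of $t$. Proposition~\ref{prop:decay} gives
\begin{equation}\label{eq:bdry}
\max_{|u|=1}|\psi_s|=O(s^{-k})\quad\text{for every }k.
\end{equation}

\subsubsection*{Step 2: A maximum principle on slices}

Let $V$ be a slice, and $V^*:=V\cap\{u\ne0\}$. The fibres are Lagrangian, so the pull-back of $\sigma$ to $V^*$ has the form $du\wedge\vartheta$, where $\vartheta$ restricts to a non-zero holomorphic $1$-form on each fibre. This is invariant under translations. Hence $p_1^*\sigma=p_2^*\sigma$ on $V^*$, and we denote this form again by $\sigma$.

By Proposition~\ref{prop:HK}, the form $\lambda_s^{-1}\sigma$ identifies the orthogonal complement of a Lagrangian subspace isometrically with the dual of that subspace. Consequently,
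\begin{equation}\label{eq:norm}
|\sigma|_{\omega_{s,1}}=|\sigma|_{\omega_{s,2}}=\lambda_s\quad\text{on }V^*.
\end{equation}

\begin{claim}\label{claim:max}
Let $\omega$ and $\omega'=\omega+dd^c\chi$ be K\"ahler forms on the interior of $V^*$ with $|\sigma|_\omega=|\sigma|_{\omega'}$. Assume that $\chi$ is continuous on $V^*$, and that $|\chi|\le-A\log|u|+O(1)$ for some $A\ge0$. Then
\[
|\chi|\le-A\log|u|+\max_{|u|=1}|\chi|.
\]
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:max}]
For $\delta>0$, the function $\chi+(A+\delta)\log|u|+\delta|u|^2$ attains its maximum on $V^*$. At an interior maximum we would have $\omega'\le\omega-\delta\,i\,du\wedge d\bar u$. Every covector would then be at least as long for $\omega'$ as for $\omega$, and $du$ would be strictly longer. This gives $|du\wedge\vartheta|_{\omega'}>|du\wedge\vartheta|_\omega$, a contradiction. So the maximum lies on $|u|=1$. Let $\delta\to0$, and then exchange $\omega$ and $\omega'$.
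\end{proof}

For each $s$, the function $\psi_s$ is bounded. Claim~\ref{claim:max} with $A=0$, together with \eqref{eq:bdry} and \eqref{eq:norm}, shows that
\begin{equation}\label{eq:small}
\max_{\pi^{-1}(P)}|\psi_s|=O(s^{-k})\quad\text{for every }k.
\end{equation}

\subsubsection*{Step 3: The energy on the special fibre}

On a slice $V$, write $\varphi:=\varphi_s\circ p_1$ and $\omega:=\omega_{s,1}$. Consider Aubin's energy of the fibres $V_u$, counted with multiplicities,
\[
I(u):=\int_{V_u}\varphi\,(\theta_1^n-\omega^n)=\sum_{j=0}^{n-1}\int_{V_u}i\partial\varphi\wedge\bar\partial\varphi\wedge\omega^j\wedge\theta_1^{n-1-j}.
\]
Products are understood in the sense of Bedford--Taylor. The function $I$ is continuous, also at $u=0$. Indeed, this holds for smooth potentials, and $\varphi_s$ is a uniform limit of smooth K\"ahler potentials.

\begin{claim}\label{claim:energy}
We have $I(0)\le C\log s$.
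\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:energy}]
As $u$ is locally a monomial, there is $\varepsilon>0$ such that every smooth form of top degree on $V$ has a push-forward with density $O(|u|^{\varepsilon-2})$. This applies to $\kappa:=\pi_*(\sigma\bar\sigma\,\theta_1^{n-1})$. The density of $\kappa$ is $\int_{V_u}i\vartheta\wedge\bar\vartheta\wedge\theta_1^{n-1}$, which depends only on the class of $\theta_1$ on the fibre. Using \eqref{eq:norm}, we obtain
\begin{equation}\label{eq:push}
\pi_*(\omega^{n+1})=n(n+1)\lambda_s^{-2}\,\pi_*(\sigma\bar\sigma\,\omega^{n-1})=n(n+1)\lambda_s^{-2}\kappa\qquad(u\neq0).
\end{equation}

Next, we compare $\omega$ with a form that is flat on the fibres. Since $\Theta$ is symmetric, $[2]^*\theta_1-4\theta_1=dd^c\gamma$ over $P\setminus E$. Up to a constant factor, $\gamma$ is the logarithm of the norm of a rational section whose zeros and poles lie above $E$. So $|\gamma|\le C-C\log|u|$. Tate's series $\eta:=\sum_{j\ge0}4^{-j-1}\gamma\circ[2^j]$ obeys a bound of the same form. The form $\theta_1+dd^c\eta$ is the Betti form, which is smooth, semipositive of rank $n$, and flat on the fibres; see \cite[Chapt.~6]{YZ}. It follows that
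\[
\omega':=\theta_1+dd^c\eta+\lambda_s^{-2}|\vartheta|^2_{\rm flat}\,i\,du\wedge d\bar u
\]
is a K\"ahler form on $V^*$ with $|\sigma|_{\omega'}=\lambda_s$.

The last summand of $\omega'$ is a constant multiple of $\kappa$, and so has a continuous potential on the disc. Hence $\omega-\omega'=dd^c\chi$, where $\chi=\varphi-\eta+\beta$ and $\beta$ is a continuous function of $u$. By Proposition~\ref{prop:decay}, the oscillation of $\chi$ on the fibres over $|u|=1$ is bounded independently of $s$. Adding a harmonic function to $\beta$, we arrange that $|\chi|\le C$ on $|u|=1$. For each $s$, the functions $\varphi$ and $\beta$ are bounded. Claim~\ref{claim:max} therefore applies with a constant $A$ that depends only on $\eta$. We conclude that
\[
I(u)\le C\osc_{V_u}\varphi\le C-C\log|u|\qquad(u\ne0).
\]

Finally, adding a function of $u$ to $\varphi$ does not change $I$. For $u\ne0$, Equation~\eqref{eq:push} therefore gives
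\[
dd^cI=\pi_*\big((\omega-\theta_1)(\theta_1^n-\omega^n)\big)\ge-\pi_*(\theta_1^{n+1}+\omega^{n+1})\ge-Cs\,dd^c|u|^\varepsilon.
\]
The continuous function $I+Cs|u|^\varepsilon$ is thus subharmonic on the whole disc. Its maximum on the circle $|u|=s^{-1/\varepsilon}$ is at most $C\log s$.
\end{proof}

\subsubsection*{Step 4: End of proof}

The variety $\widehat T$ is finite over the product of $B$ and the Chow variety. The cycles $\Gamma_x$ are hence not constant along $E_0$, and their supports sweep out a set of dimension $n+1$. So there is a component $G$ of $\pi^{-1}(E)$, dominating $E$, on which $(p_1,p_2)$ is generically finite. Fix a K\"ahler form $\omega_G$ on $G$. There is a non-zero section $\xi$ of a Hermitian line bundle on $G$, with $|\xi|\le1$, such that
\begin{equation}\label{eq:xi}
\theta_1+\theta_2\ge|\xi|^2\,\omega_G.
\end{equation}
Both $p_1(G)$ and $p_2(G)$ lie in the $n$-dimensional fibre $X_b$. On $G$, we thus have
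\begin{equation}\label{eq:zero}
\omega_{s,j}=\theta_j+dd^c(\varphi_s\circ p_j)\qquad\text{and}\qquad\omega_{s,j}^n\wedge\theta_j=0.
\end{equation}
Choose a non-zero smooth function $\rho(v)\ge0$ with compact support in $|v|<1$, and consider
\[
J_s:=\int_G\rho\;\omega_{s,1}^n\wedge\theta_2.
\]

We first bound $J_s$ from above. Subtracting $\omega_{s,2}^n\wedge\theta_2=0$ and integrating by parts, we get
\[
J_s=-\sum_{j=0}^{n-1}\int_G\psi_s\,dd^c\rho\wedge\omega_{s,1}^j\wedge\omega_{s,2}^{n-1-j}\wedge\theta_2.
\]
By \eqref{eq:zero}, the classes of the $\omega_{s,j}$ on $G$ do not depend on $s$. So \eqref{eq:small} yields
\begin{equation}\label{eq:upper}
J_s=O(s^{-k})\quad\text{for every }k.
\end{equation}

For the lower bound, consider the closed semipositive form $\Lambda:=\rho\,i\,dv\wedge d\bar v$ and the measure $\mu_s:=\omega_{s,1}^n\wedge\Lambda$. Since $\theta_1$ and $\theta_2$ are cohomologous on the fibres, the mass of $\mu_s$ is $2^{-n}\int(\theta_1+\theta_2)^n\wedge\Lambda$. This is positive and independent of $s$. By \eqref{eq:xi} and \eqref{eq:zero},
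\[
J_s=\int_G\rho\;\omega_{s,1}^n\wedge(\theta_1+\theta_2)\ge c\int_G|\xi|^2\,d\mu_s.
\]

It remains to see that $\mu_s$ does not concentrate too quickly near $\xi=0$. For $L\ge1$, set $\ell:=\max(\log|\xi|^2,-L)$, so that $dd^c\ell\ge-C\omega_G$. Put $R:=\sum_j\omega_{s,1}^j\wedge\theta_1^{n-1-j}\wedge\Lambda$. Every component of $V_0$ contributes non-negatively to $I(0)$, so Claim~\ref{claim:energy} gives
\[
\int_Gi\partial\varphi\wedge\bar\partial\varphi\wedge R\le C\log s.
\]
We also have
\[
\int_Gi\partial\ell\wedge\bar\partial\ell\wedge R\le\int_G(-\ell)\,(C\omega_G+dd^c\ell)\wedge R\le CL.
\]
Since $\mu_s=\theta_1^n\wedge\Lambda+dd^c\varphi\wedge R$, integration by parts and the Cauchy--Schwarz inequality show that
\[
L\cdot\mu_s\{\ell=-L\}\le\int_G(-\ell)\,d\mu_s\le C+C\sqrt{L\log s}.
\]
Take $L=N\log s$, with $N$ a large constant. Then at least half of the mass of $\mu_s$ lies in the set $\{|\xi|^2>s^{-N}\}$. Hence $J_s\ge c\,s^{-N}$, which contradicts \eqref{eq:upper}. \qed

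\subsection{Proof of Theorem~\ref{thm:refl}}\label{sec:33}

\subsubsection*{Step 1: The translation is regular near $D'$}

Let $Z\to X$ be the normalisation of $X$ in $X\times_BT^\circ$. The fibres of $\widehat T\to T$ are connected. By Proposition~\ref{prop:key}, the fibre over any point of $D'$ is a single point of $\widehat D$. By \eqref{eq:diag}, the closure $\Gamma\subset X\times X\times T$ of the graph of $t$ lies in the diagonal over $D'$. The projection $\Gamma\to X\times T$ that forgets the second factor is therefore finite over a Zariski-open neighbourhood $\Omega$ of $D'$. Over $\Omega$, the variety $Z$ is then the normalisation of $\Gamma$. Thus $t$ extends to a morphism $Z_\Omega\to Z_\Omega$, which is an automorphism because $t^m=1$.

\subsubsection*{Step 2: Ramification}

\begin{claim}\label{claim:etale}
The morphism $Z_\Omega\to X$ is \'etale.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:etale}]
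By purity of the branch locus and Lemma~\ref{lem:fib}(1), it suffices to work near a general point of a divisor in $\Omega$, with image $D_1\subset B$. There, $T\to B$ is a cyclic cover $y=z^r$, where $y$ is an equation for $D_1$. The group of $r$-th roots of unity acts on this part of $Z$, with quotient an open subset of $X$.

Let $W\subset Z$ be a component of $\{z=0\}$, with ramification index $e$ over $X$. By Lemma~\ref{lem:fib}(2),
\[
\ord_W\sigma^n+1=a_{D_1}\cdot\ord_Wy+e.
\]
Fibrewise translations preserve $\sigma^n$ and $y$. So $t(W)$ has the same ramification index $e$, and a primitive $e$-th root of unity $\zeta$ fixes both $W$ and $t(W)$ pointwise.

The automorphisms $\zeta$ and $t^{-1}\zeta t$ have order $e$, fix $W$ pointwise, and multiply $z$ by $\zeta$. It follows that $\ord_Wz$ is prime to $e$, and that they have the same eigenvalue in the direction normal to $W$. The torsion translation $t^{-1}\zeta t\zeta^{-1}$ therefore has unipotent differential at a general point of $W$, and so it is the identity. But distinct points of $T^\circ$ over the same point of $B^\circ$ are distinct translations. Hence $e=1$.
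\end{proof}

\subsubsection*{Step 3: The cover $T\to B$ is trivial}

Assume (a). With the notation of the last proof, \'etaleness means that $r$ divides all multiplicities of $f^*D_1$. So $r=1$ if the fibre over $D_1$ is not multiple. If it is multiple, then $r=1$ because the monodromy on torsion points is trivial, see Section~\ref{sec:31}. By purity, $\Omega\to\bP^n$ is \'etale.

We now use the connectedness theorem as in \cite{FL81}. It states that if an irreducible complete variety maps to $\bP^n\times\bP^n$ with image of dimension greater than $n$, then the preimage of the diagonal is connected, \cite{FH79}. Since $2n-1>n$, it shows that $T\times_{\bP^n}D'$ is connected. The diagonal copy of $D'$ is closed in this space, and it is open because $T\to\bP^n$ is \'etale along $D'$. So $D'$ is the full preimage of $D$, and $T=B$.

Assume (b). The divisor $mF$ restricts to a sum of fibres over a general complete intersection curve in $B$. For a K\"ahler class $\alpha$, we get $FH^n\alpha^{n-1}=F^2H^{n-1}\alpha^{n-1}=0$. Thus $q(F,H)=q(F)=0$, and $F$ is numerically a positive multiple of $H$. The pull-back of $F$ to $Z$ is then nef with non-zero square, so its support is connected by the Hodge index theorem. Let $F'$ be its component that dominates $D'$. Since $F$ is locally irreducible and $Z\to X$ is \'etale along $F'$, no other component meets $F'$. Again, $D'$ is the full preimage of $D$, and $T=B$.

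\subsubsection*{Step 4: End of proof}

In both cases, $F$ is numerically a positive multiple of $H$, so every curve in $B$ meets $D$. The set $B\setminus\Omega$ is therefore finite, and $t$ is an automorphism of $X$ outside a subset of codimension $n\ge2$. It is regular near $F$ and fixes $F$ pointwise. By Lemma~\ref{lem:inj}, the bundles $t^*\Theta$ and $\Theta$ are numerically equivalent. An isomorphism in codimension one that takes an ample bundle to an ample bundle is biregular. \qed

\section{Manifolds homotopy equivalent to Hilbert schemes}\label{sec:4}

We can now prove the results stated in the introduction.

\begin{thm}[No logarithmic transformations]\label{thm:main}
Let $X$ be a projective manifold homotopy equivalent to $S^{[n]}$, $n\ge2$, and let $f:X\to B$ be an abelian fibration.
\begin{enumerate}
\item If $B=\bP^n$ and every multiple fibre in codimension one is of type ${}_mI_0$ for some $m$, then $X$ is hyperk\"ahler.
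\item If $X$ is homeomorphic to $S^{[n]}$, then no divisor of type ${}_mI_0$ is locally irreducible.
\end{enumerate}
\end{thm}

We first note what this says about Question~\ref{q}. The semiampleness assumed below holds by the abundance theorem of the recent preprint \cite{OAI26}, which is not used elsewhere in this paper.

\begin{cor}[The remaining cases]\label{cor:OP}
In Theorem~\ref{thm:OP}, assume that $\nu=2$ and that $K_X$ is semiample, with Iitaka fibration $f:X\to B$. Then $B$ is singular, or $f$ has a multiple fibre in codimension one that is not of type ${}_mI_0$.
\end{cor}
\begin{proof}
By Proposition~\ref{prop:basic} below, $X$ is numerically hyperk\"ahler. As $\sigma\bar\sigma H^2=0$, the general fibre is Lagrangian. It avoids $\ddiv\sigma^2$, so it has trivial tangent bundle and is an abelian surface. If $B$ is smooth, then $f^*H^2(B,\bR)$ is an isotropic subspace of $H^{1,1}(X,\bR)$, and $b_2(B)=1$. Being simply connected, $B$ is then $\bP^2$, by \cite{Yau77}. Now apply Theorem~\ref{thm:main}(1).
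\end{proof}

\subsection{The cohomology ring}

We use the following facts about $S^{[n]}$.
\begin{enumerate}
\item[(H1)] The integral cohomology is torsion-free and vanishes in odd degrees, \cite{Mar07}.
\item[(H2)] The Beauville--Bogomolov form $q$ has signature $(3,20)$, and $\int\alpha^{2n}$ is a positive multiple of $q(\alpha)^n$, \cite{Fuj87}. If $q(\alpha)=0$, then $\alpha^{n+1}=0$. If $q(\alpha)\ne0$, then $\alpha$ has the hard Lefschetz property, \cite{Ver96,LL97}.
\item[(H3)] The Lefschetz operators and their duals generate a simple Lie algebra $\fg\cong\mathfrak{so}(4,21)$ acting on real cohomology. It contains $\bar\fg=\mathfrak{so}(H^2,q)$, which acts by derivations. The Weil operator, acting as $i(j-k)$ on $H^{j,k}$, lies in $\bar\fg$, \cite{Ver96,LL97}.
\item[(H4)] For $d>0$, let $Q^d$ be the quotient of $H^d$ by the products of classes of lower degree. As a $\bar\fg$-module, $Q^d$ embeds into $H^2\oplus\bR$, \cite[Sect.~4]{Mar08}.
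\end{enumerate}

\begin{prop}\label{prop:basic}
If the projective manifold $X$ is homotopy equivalent to $S^{[n]}$, then $X$ is numerically hyperk\"ahler, $h^0(X,K_X)=1$, and $K_X$ is nef.
\end{prop}
\begin{proof}
Rescale $q$ by a non-zero real number, so that it is positive on K\"ahler classes and $\int_X\alpha^{2n}=q(\alpha)^n$. By the Hodge--Riemann relations, it then has $2h^{2,0}(X)+1$ positive directions. This number is $3$ or $20$, so $h^{2,0}(X)=1$. The first assertion now follows from (H2).

Let $w_X$ be the Weil operator of $X$, and let $w\in\bar\fg$ agree with it on $H^2$. Then $w$ is conjugate to the Weil operator of $S^{[n]}$. The derivation $\delta:=w_X-w$ vanishes on $H^2$, so it commutes with $\fg$. It is therefore semisimple with imaginary eigenvalues. By (H4) and Schur's lemma, its eigenvalues on $Q^d$ are real, so it vanishes on $Q^d$. Induction on the degree gives $\delta=0$. Thus $X$ has the Hodge numbers of $S^{[n]}$.

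For nefness, we use the link between hard Lefschetz and semismall maps from \cite{dCM02}. Suppose that $K_X$ is not nef, and consider an extremal contraction. It is birational since $K_X$ is effective. Its length is at least two, since $w_2(X)=0$ by homotopy invariance. Let $E$ be a component of the exceptional locus, of dimension $e$, whose general fibre has dimension $d$. The Ionescu--Wi\'sniewski inequality \cite{Wis91} gives $e+d\ge2n+1$. If $\alpha$ is the pull-back of an ample class, then $q(\alpha)>0$. But $2e-2n>e-d$, so $[E]\cdot\alpha^{2e-2n}=0$. This contradicts (H2).
\end{proof}

\begin{prop}[Fixed divisors]\label{prop:smith}
Let $X$ be as in Proposition~\ref{prop:basic}. If a non-trivial automorphism $t$ of finite order fixes a prime divisor $F$ pointwise, then $F$ is smooth and its odd Betti numbers vanish.
\end{prop}
\begin{proof}
We may assume that $t$ has prime order $p$. The fixed locus $X^t$ is smooth, and $F$ is one of its components. By Lemma~\ref{lem:inj}, $t$ acts trivially on $H^2$, and so commutes with $\fg$.

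The $\fg$-module $N:=(t^*-1)H^*(X,\bR)$ restricts to zero on $F$. It is hence annihilated by cup product with $[F]$, which is a non-zero element of $\fg$. Since $\fg$ is simple, it acts trivially on $N$. In particular, $N\subset H^{2n}$. All classes of lower degree are then invariant, so $N$ injects into $Q^{2n}$. By (H4), $\dim N\le1$.

Write $b$, $b_{\rm odd}$ and $b_{\rm ev}$ for the sums of all, of the odd and of the even Betti numbers. Smith's inequality \cite[Chapt.~III]{Bre72} states that $\dim H^*(X^t,\mathbb F_p)\le\dim H^*(X,\mathbb F_p)$. Together with (H1) and the Lefschetz fixed point formula, it yields
\[
b_{\rm ev}(X^t)+b_{\rm odd}(X^t)\le b(X),\qquad b_{\rm ev}(X^t)-b_{\rm odd}(X^t)=\tr t^*\ge b(X)-2.
\]
Hence $b_{\rm odd}(F)\le1$. This number is even, so it vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection*{Item (1)}
Suppose that $f^*D=mF$ is a multiple fibre. Proposition~\ref{prop:basic} and Theorem~\ref{thm:refl} give an automorphism $t$ of order $m$ that fixes $F$. It preserves $\sigma^n$ and acts faithfully on the normal bundle of $F$. So $\ord_F\sigma^n=km-1$ for some $k\ge1$, and
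\[
K_X+F\sim k\,f^*D+R,
\]
where $R$ is effective and does not contain $F$. As $|f^*D|$ has no base points, adjunction gives $h^0(F,K_F)>0$. The dimension of $F$ is odd, which contradicts Proposition~\ref{prop:smith}.

There are thus no multiple fibres in codimension one. The numbers $a_D$ of Lemma~\ref{lem:fib} are then integers, and $\ddiv\sigma^n$ is the pull-back of an effective divisor on $\bP^n$. Since $h^0(X,K_X)=1$, that divisor is zero. So $X$ is simply connected, and its holomorphic $2$-forms are spanned by the symplectic form $\sigma$.

\subsubsection*{Item (2)}
Suppose that $F$ is a locally irreducible divisor of type ${}_mI_0$. By Theorem~\ref{thm:refl} and Proposition~\ref{prop:smith}, it is smooth without odd cohomology, so $\chi(\sO_F)>0$. On the other hand, following Hirzebruch and Kodaira \cite{HK57}, we write the Riemann--Roch formula as
\[
\chi(X,L)=\int_Xe^{L-K_X/2}\,\widehat A(X).
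\]
The rational Pontrjagin classes are topological invariants, \cite{Nov65}. As on $S^{[n]}$, the right-hand side is therefore a polynomial in $q(L-K_X/2)$, see \cite[1.11]{Huy99}. We have seen that $K_X$ and $F$ are both proportional to the isotropic class $H$. It follows that $\chi(\sO_F)=\chi(\sO_X)-\chi(\sO_X(-F))=0$, a contradiction. \qed

\end{document}
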